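\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Sb}{\overline{\Sigma}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The index bound for framed surfaces]{A short proof of the index bound
for framed minimal and Bryant surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maximo and Vargas Pallete bounded the Morse index of a framed minimal or Bryant
surface from below in terms of its genus, ends and branch points. We give an
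elementary proof of their theorem. The test functions are first variations of
the Gauss map through meromorphic functions. They are smooth on the
compactified surface, and the equation they satisfy is the derivative of the
harmonic map equation. The proof uses no weighted spaces, no spectral theory
and no Bochner formula.
\end{abstract}

\maketitle

\section{Introduction}

The Morse index of a minimal surface counts the independent deformations that
decrease its area to second order. One expects complicated topology to force a
large index.

A complete two-sided minimal surface in $\RR^3$ has finite index exactly when
its total curvature is finite \cite{FC85}. Ros \cite{Ros06} bounded the index
from below by a linear function of the genus, in $\RR^3$ and in its flat
quotients. Chodosh and Maximo \cite{CM16,CM23} added the contribution of the
ends. Karpukhin \cite[Proposition 2.3]{Kar19} allowed branch points on closed
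surfaces, and Meeks and P\'erez \cite[(3.1)]{MP22} recorded the combined
inequality. Maximo and Vargas Pallete \cite{MVP23} then proved it for all
framed surfaces. The purpose of this note is to give a simpler proof of their
result.

A \emph{framed minimal surface} is a connected surface $\Sigma$ together with a
branched minimal immersion $x:\widetilde\Sigma\to\RR^3$ of its universal cover
such that $dx$ descends to $\Sigma$. It is \emph{two-sided} if the unit normal
descends too. There is a parallel notion for Bryant surfaces, the surfaces of
constant mean curvature one in $\HH$, which we recall in
Section~\ref{sec:background}.

As in \cite[Section 3]{MVP23}, all surfaces are of finite type. Thus $\Sigma$
is conformally a closed surface $\Sb$ with finitely many points removed, the
\emph{ends}. In a conformal coordinate $z$ centered at $P\in\Sb$, the induced
metric $ds^2$ lies between two positive multiples of $|z|^{2n_P}|dz|^2$. Here
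$n_P=-m$ at an end of order $m$, $n_P=m$ at a branch point of order $m$, and
$n_P=0$ elsewhere. The index $\Ind(\Sigma)$ is the supremum of the dimensions
of the subspaces of $C_0^\infty(\Sigma)$ on which
\begin{equation}\label{eq:second}
Q(u,u)=\int_\Sigma |\nabla u|^2+2Ku^2
\end{equation}
is negative definite, where $K$ is the Gauss curvature. For a Bryant surface
this is the index without volume constraint.

\begin{theorem}[{\cite[Theorem 1.1]{MVP23}}]\label{thm:main}
Let $\Sigma$ be a two-sided framed minimal or Bryant surface, with branch
points allowed. Put $D=\sum_P n_PP$, and write $h^1(D)$ for the complex
dimension of the space of meromorphic $1$-forms $\omega$ on $\Sb$ with
$(\omega)\geq D$. Then
\[
\Ind(\Sigma)\geq\frac{2h^1(D)-3}{3}.
\]
\end{theorem}

If $\Sb$ has genus $\gamma$, Riemann--Roch gives $h^1(D)\geq\gamma-1-\deg D$.
For a complete immersed surface in $\RR^3$, an end of multiplicity $d_j$ has
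order $d_j+1$. So the theorem contains the estimate
$3\Ind(\Sigma)\geq2\gamma+2\sum_j(d_j+1)-5$ of \cite{CM23}.

The earlier proofs have two main ingredients. The first is a lemma of Ros
\cite[Lemma 1]{Ros06}. It computes the Jacobi operator on the vector field dual
to a harmonic $1$-form, and it determines when the result vanishes. The
simplest earlier argument we know, that of \cite{Kar19}, quotes this lemma and
treats surfaces without ends. The second ingredient handles the ends. In
\cite{CM23,MVP23} one introduces a weighted $L^2$ space, constructs weighted
eigenfunctions by exhaustion, bounds their gradients, and estimates several
cutoff errors.

We replace both ingredients by one observation. Let $(g,\eta)$ be the
Weierstrass data and let $\nu$ be inverse stereographic projection. Write a form
with $(\omega)\geq D$ as $\omega=f\eta$, and vary the Gauss map $\nu(g)$ in the
direction $f$:
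\[
X_f=\frac{\partial}{\partial t}\Big|_{t=0}\nu(g+tf).
\]
The condition $(\omega)\geq D$ makes $X_f$ smooth on the whole of $\Sb$, so ends
and branch points need no separate treatment. The equation for $X_f$ comes from
differentiating the harmonic map equation for $\nu(g+tf)$ once in $t$.

Much is borrowed. Up to a factor of $2$, the $X_f$ are Ros's vector fields
(Remark~\ref{rem:ros}), and the final dimension count is also his. The passage
to $\Sb$ goes back to Fischer-Colbrie \cite{FC85} and to Montiel and Ros
\cite{MR91}. The latter tested the index form against other meromorphic
functions to study maps of index one, and our argument can be seen as an
infinitesimal version of theirs. It is classical that holomorphic variations are
Jacobi fields of the energy. Coordinates of vector fields along a harmonic map
serve as test functions in \cite{Kar21}, and harmonic vector fields serve as
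variations of a Gauss map in \cite{CCCO24}, where the energy index is estimated.
What we add is the use of the formula for $X_f$ to obtain everything the count
requires. For recent and different approaches to the index, through period
forms and through balanced maps to projective space, see \cite{CHX26} and
\cite{Can26}.

\subsection{Examples}
When $g$ is not constant, one can always take $f=a+bg+cg^2$. The corresponding
$X_f$ are the conformal vector fields of $\Sph$, composed with the Gauss map.
They form a space of real dimension six, and the rotations among them account
for the $-3$ in Theorem~\ref{thm:main}. There are no other choices of $f$ for
the catenoid, Enneper's surface, the four-ended quotient of Scherk's doubly
periodic surface, or the genus three quotient of the Schwarz P surface. These
all have $h^1(D)=3$ and index one, so they give equality; compare
\cite[Section 1.1]{MVP23}.

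\subsection{One-sided surfaces}
A one-sided surface $\Sigma$ has a two-sided double cover $\widehat\Sigma$ with
deck involution $\tau$. Its index is that of $Q$ on the functions
$u\in C^\infty_0(\widehat\Sigma)$ with $u\circ\tau=-u$. Our proof restricts to
such functions. We state the result in $\RR^3$, since the mean curvature vector
gives every Bryant surface a preferred normal.

\begin{theorem}[{\cite[Theorem 1.3]{MVP23}}]\label{thm:onesided}
Let $\Sigma$ be a one-sided framed minimal surface, with branch points allowed,
and let $D$ be the divisor of $\widehat\Sigma$. Then
\[
\Ind(\Sigma)\geq\frac{h^1(D)-3}{3}.
\]
\end{theorem}

Section~\ref{sec:background} expresses $D$ and $Q$ in terms of the Gauss map.
Section~\ref{sec:test} constructs the test functions. The two theorems are
proved in Sections~\ref{sec:proofA} and~\ref{sec:proofB}. We use none of the
earlier index estimates, and no lemma from their proofs.

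\section{Background}\label{sec:background}

Until Section~\ref{sec:proofB} the surface $\Sigma$ is two-sided. It is then
oriented, and $\Sb$ is a compact Riemann surface.

\subsection{Weierstrass data}
We recall the classical representation formulas \cite{Oss86,Bry87,UY93}. A
Bryant surface is given on $\widetilde\Sigma$ by $F\,{}^t\overline F$, where
$F:\widetilde\Sigma\to{\rm PSL}_2\CC$ is holomorphic and $\det(F^{-1}dF)=0$. It
is \emph{framed} if $F^{-1}dF$ descends to $\Sigma$. For a framed minimal
surface and a framed Bryant surface, respectively, we can write
\[
2\,\partial x=\bigl(1-g^2,\ i(1+g^2),\ 2g\bigr)\eta,
\qquad
F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\eta,
\]
with $g$ a meromorphic function and $\eta\not\equiv0$ a holomorphic $1$-form on
$\Sigma$. (If the surface is flat, we may first have to rotate $x$, or multiply
$F$ on the right by an element of ${\rm SU}(2)$.) In both cases
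\begin{equation}\label{eq:metric}
ds^2=(1+|g|^2)^2|\eta|^2.
\end{equation}
This formula is all that the proof of Theorem~\ref{thm:main} uses about the
surface.

By \eqref{eq:metric}, the holomorphic forms $\eta$ and $g\eta$ are bounded by
$ds$, so they have at worst poles at the ends. Hence $\eta$ and $g$ are
meromorphic on $\Sb$. Comparing orders in \eqref{eq:metric} gives
$D=(\eta)-2(g)_\infty$, where $(g)_\infty$ is the divisor of poles of $g$.
Therefore $(f\eta)\geq D$ if and only if $f$ belongs to
\[
H=\{f\text{ meromorphic on }\Sb:\ (f)\geq-2(g)_\infty\},
\]
where $f=0$ is included. In particular,
\begin{equation}\label{eq:dim}
\dim_\CC H=h^1(D).
\end{equation}

\subsection{The Gauss map}
Fix a smooth conformal metric on $\Sb$. From now on gradients, Laplacians and
integrals refer to this metric. Let
\[
\nu:\CC\cup\{\infty\}\to\Sph\subset\RR^3,\qquad
\nu(w)=\frac{(2\re w,\ 2\im w,\ |w|^2-1)}{1+|w|^2}.
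\]
The round metric pulls back under $\nu$ to $4(1+|w|^2)^{-2}|dw|^2$, and the
coordinate functions $y_i$ of $\Sph$ satisfy $\Delta_{\Sph}y_i=-2y_i$. So for
any holomorphic function $G$ on an open subset of $\Sb$,
\begin{equation}\label{eq:harmonic}
\Delta\nu(G)+|\nabla\nu(G)|^2\,\nu(G)=0,
\qquad
|\nabla\nu(G)|^2=\frac{8|G'|^2}{\rho\,(1+|G|^2)^2},
\end{equation}
where $\rho|dz|^2$ is the fixed metric in a local coordinate $z$.

Put $N=\nu(g)$, a smooth map $\Sb\to\Sph$. By \eqref{eq:metric}, the curvature
form of $ds^2$ has density $-4|g'|^2(1+|g|^2)^{-2}$ in the coordinate $z$. The
Dirichlet integral is conformally invariant, so \eqref{eq:second} is the
quadratic form of
\[
Q(u,v)=\int_{\Sb}\langle\nabla u,\nabla v\rangle-|\nabla N|^2uv
=-\int_{\Sb}v\,Lu,
\qquad L=\Delta+|\nabla N|^2.
\]
This expression is defined for all $u,v\in C^\infty(\Sb)$.

\section{Test functions}\label{sec:test}

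We first record the standard fact that every smooth function on $\Sb$ may be
used as a test function; compare \cite[Corollary 2]{FC85}.

\begin{lem}\label{lem:index}
Suppose that $k=\Ind(\Sigma)$ is finite. There are
$w_1,\dots,w_k\in C^\infty(\Sb)$ with the following property. If
$u\in C^\infty(\Sb)$ and $Q(u,w_j)=0$ for all $j$, then $Q(u,u)\geq0$, with
equality only if $Lu=0$.
\end{lem}

\begin{proof}
Take a smooth $\xi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. For large $R$, put $\chi_R=\xi(-R^{-1}\log|z|)$ in a coordinate
disk around each end and each branch point, and $\chi_R=1$ elsewhere. Then
$\int|\nabla\chi_R|^2=O(1/R)$ and $\chi_R\to1$ almost everywhere. Hence
$Q(\chi_Ru,\chi_Rv)\to Q(u,v)$ for all $u,v\in C^\infty(\Sb)$. Negative
definiteness of a matrix is an open condition, so $Q$ has index $k$ on
$C^\infty(\Sb)$ as well.

Let $w_1,\dots,w_k$ be a basis of a negative definite subspace $W$, and let
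$W^\perp$ be its $Q$-orthogonal complement. Then
$C^\infty(\Sb)=W\oplus W^\perp$, and $Q\geq0$ on $W^\perp$ because $k$ is
maximal. If $u\in W^\perp$ and $Q(u,u)=0$, the Cauchy--Schwarz inequality shows
that $Q(u,\cdot)$ vanishes on $W^\perp$, hence everywhere. In particular
$\int(Lu)^2=-Q(u,Lu)=0$.
\end{proof}

Now let $f\in H$. Away from the poles of $g$, both $g$ and $f$ are holomorphic,
and there we define
\[
N_t=\nu(g+tf)\quad(t\in\RR),\qquad
X_f=\frac{\partial N_t}{\partial t}\Big|_{t=0}=d\nu_g(f).
\]
The $\RR^3$-valued function $X_f=(X_f^1,X_f^2,X_f^3)$ depends $\RR$-linearly
on $f$.

\begin{prop}\label{prop:fields}
Let $f\in H$.
\begin{enumerate}
\item $X_f$ extends smoothly to $\Sb$.
\item $\sum_{i=1}^3Q(X_f^i,X_f^i)=0$.
\item Let $p\in\Sb$ be neither a pole nor a critical point of $g$. If $LX_f=0$,
$f(p)=0$ and $\im\frac{df}{dg}(p)=0$, then $f=0$.
\end{enumerate}
\end{prop}

\begin{proof}
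(1) The map $\hat\nu(w)=\nu(1/w)$ is smooth near $w=0$. On a punctured
neighborhood of a pole of $g$, the chain rule gives
$X_f=d\hat\nu_{1/g}(-f/g^2)$. Both $1/g$ and $f/g^2$ are holomorphic at the
pole, the latter because $f\in H$.

(2) Away from the poles of $g$ we have $|N_t|^2=1$ and, by
\eqref{eq:harmonic}, $\Delta N_t+|\nabla N_t|^2N_t=0$. Differentiating these at
$t=0$ gives
\begin{equation}\label{eq:linearized}
\langle X_f,N\rangle=0,\qquad
LX_f=-\Bigl(\frac{\partial}{\partial t}\Big|_{t=0}|\nabla N_t|^2\Bigr)N.
\end{equation}
So the smooth function $\langle X_f,LX_f\rangle$ vanishes off a finite set, and
hence on $\Sb$. Integrating it proves (2).

(3) Use $z=g$ as a coordinate near $p$, and put $z_0=g(p)$. By
\eqref{eq:harmonic},
\[
|\nabla N_t|^2=\frac{8\,|1+tf'|^2}{\rho\,(1+|z+tf|^2)^2}.
\]
Since $LX_f=0$, \eqref{eq:linearized} shows that the logarithmic derivative of
this expression vanishes at $t=0$. That is,
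\begin{equation}\label{eq:killing}
\re f'=\frac{2\re(\bar zf)}{1+|z|^2}.
\end{equation}
As $f(z_0)=0$ and $\im f'(z_0)=0$, it follows that $f'(z_0)=0$. If $f\neq0$,
then $f=c(z-z_0)^n+\cdots$ with $c\neq0$ and $n\geq2$. Approach $z_0$ along a
ray on which $c(z-z_0)^{n-1}$ is real and positive. The left side of
\eqref{eq:killing} is asymptotic to $n|c||z-z_0|^{n-1}$, while the right side
is $O(|z-z_0|^n)$. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:ros}
The following comparison is not needed for the proofs. Differentiating $\nu$
gives
\[
X_f=\frac{2\re\bigl(\bar f\,(1-g^2,\ i(1+g^2),\ 2g)\bigr)}{(1+|g|^2)^2}.
\]
On a minimal surface this says
$X_f^i=2\langle\re(f\eta),dx_i\rangle_{ds^2}$, so $X_f$ is twice the field that
Ros associates with the harmonic form $\re(f\eta)$. Equation
\eqref{eq:linearized} and part (3) take the place of the two halves of
\cite[Lemma 1]{Ros06}. Equation \eqref{eq:killing} is the Killing equation of
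the round sphere.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofA}

If $g$ is constant, then $H=\CC$, so $h^1(D)=1$ and there is nothing to prove.
We may thus assume that $g$ is not constant and that $k=\Ind(\Sigma)$ is finite.
Choose $w_1,\dots,w_k$ as in Lemma~\ref{lem:index} and $p$ as in
Proposition~\ref{prop:fields}(3). Consider the $\RR$-linear map
\begin{equation}\label{eq:T}
T:H\to\RR^{3k}\times\CC\times\RR,\qquad
T(f)=\Bigl(\bigl(Q(X_f^i,w_j)\bigr)_{i,j},\ f(p),\ \im\frac{df}{dg}(p)\Bigr).
\end{equation}

Suppose that $T(f)=0$. By Lemma~\ref{lem:index}, the three numbers
$Q(X_f^i,X_f^i)$ are nonnegative. By Proposition~\ref{prop:fields}(2), their sum
is zero. So each of them is zero, and the lemma gives $LX_f=0$. Then $f=0$ by
Proposition~\ref{prop:fields}(3).

Hence $T$ is injective, and \eqref{eq:dim} gives $2h^1(D)\leq3k+3$. \qed

\section{Proof of Theorem \ref{thm:onesided}}\label{sec:proofB}

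We apply Sections~\ref{sec:background} and~\ref{sec:test} to $\widehat\Sigma$,
and write $\Sb$ for its compactification. The involution $\tau$ preserves $dx$
and reverses the unit normal $N$. It is therefore antiholomorphic, and it
extends to $\Sb$. Since $-\nu(w)=\nu(-1/\bar w)$, we have
$\overline{g\circ\tau}=-1/g$. In particular $g$ is not constant, and $\tau$
exchanges its zeros and poles.

It follows that $f^*=g^2\,\overline{f\circ\tau}$ defines a conjugate-linear
involution of $H$. Its fixed space $H_0$ has real dimension $h^1(D)$, because
$H=H_0\oplus iH_0$. Away from the zeros and poles of $g$,
\[
-N_t\circ\tau=\nu\Bigl(\frac{g}{1-tg\,\overline{f\circ\tau}}\Bigr)
=\nu\bigl(g+tf^*+O(t^2)\bigr).
\]
Thus $-X_f\circ\tau=X_{f^*}$, and the components of $X_f$ are odd when
$f\in H_0$.

Choose the metric on $\Sb$ to be $\tau$-invariant, so that $L$ preserves odd
functions, and replace $\chi_R$ by the even cutoff
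$\chi_R\cdot(\chi_R\circ\tau)$. The proof of Lemma~\ref{lem:index} then applies
word for word within the odd functions, with $k=\Ind(\Sigma)$, which we may
assume finite. For the resulting $w_1,\dots,w_k$, the argument of
Section~\ref{sec:proofA} shows that the map \eqref{eq:T} is injective on $H_0$.
Hence $h^1(D)\leq3k+3$. \qed

\end{document}
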